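\documentclass[12pt]{amsart}
\usepackage[left=2.9cm,right=2.9cm,top=3.2cm,bottom=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\YY}{\mathcal{Y}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PsAut}{PsAut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\dv}{div}

\title[The cone conjecture in positive characteristic]{On the cone conjecture for pairs of large Kodaira dimension in positive characteristic}
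\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Morrison--Kawamata cone conjecture for klt Calabi--Yau threefold pairs $(X,\Delta)$ with $\kappa(X,-K_X)\geq 1$ over a perfect field of characteristic $p>5$. In every dimension and every positive characteristic, we reduce the case $\kappa(X,-K_X)\geq \dim X-2$ to resolution of singularities and the standard conjectures of the minimal model program. The main tool is a finiteness theorem for polarisations over imperfect fields.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The contractions of a projective variety are recorded by the faces of its nef cone, and its small modifications by the chambers of its movable cone. On a Calabi--Yau variety there may be infinitely many of both. Morrison and Kawamata \cite{Mor96,Kaw97} conjectured that symmetry is the only reason for this. Totaro extended the conjecture to pairs \cite{Tot08,Tot10}, guided in part by examples over finite fields.

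\begin{conjecture}\label{conj}
Let $(X,\Delta)$ be a $\Q$-factorial projective klt Calabi--Yau pair over a field.

(a) The group $\Aut(X,\Delta)$ has a rational polyhedral fundamental domain on the effective nef cone $\mathcal A^e(X)$, and finitely many orbits on the faces of this cone.

(b) The group $\PsAut(X,\Delta)$ has a rational polyhedral fundamental domain on the effective movable cone $\mathcal M^e(X)$, and finitely many orbits on the marked small $\Q$-factorial modifications (SQMs) of $X$.
\end{conjecture}

Let us recall the results closest to ours.

Over $\mathbb C$, Totaro proved the conjecture for surfaces \cite{Tot10}, and Kawamata proved the finiteness statements for Calabi--Yau fibre spaces of dimension three over a base of positive dimension \cite{Kaw97}. Fibre spaces of relative dimension two were treated in \cite{LZ22,Li23}. F.~Xu \cite{Xu24} proved Conjecture \ref{conj} over any field of characteristic zero when $\kappa(X,-K_X)\geq \dim X-2$. He has since proved it for rationally connected pairs over $\mathbb C$, assuming the existence of good minimal models \cite{Xu26}. That proof uses the finiteness theorems which Serebrennikov \cite{Ser26} derived from Hodge theory.

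Much less is known in characteristic $p$. The conjecture holds for K3 surfaces when $p\neq 2$ \cite{LM18,BLvL20}, and for abelian varieties over perfect fields \cite{Gac25}.

Our aim is to remove the characteristic zero hypothesis from the theorem of \cite{Xu24}. Its proof passes to the generic fibre of the anticanonical fibration. There it uses index one covers, the classification of surfaces and the Torelli theorem. These tools break down in characteristic $p$, because the generic fibre lives over an imperfect field. For instance, the regular surface $x^2+y^3+z^p=t$ over $k(t)$ is not geometrically log canonical when $p\geq 7$. Moreover, index one covers can be inseparable, and automorphisms need not descend along inseparable extensions.

We replace all three tools by one finiteness theorem, valid in any dimension. It is proved in Section \ref{sec finiteness}. We write $K^s$ for a separable closure of a field $K$.

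\begin{theorem}\label{thm finiteness}
Let $Y$ be a regular projective variety over a finitely generated field $K$ of characteristic $p>0$. Let $\Delta\geq 0$ be a $\Q$-divisor with $K_Y+\Delta\sim_\Q 0$ and $\mult_y\Delta<1$ for all $y\in Y$.

Then the very ample line bundles on $Y$ with a given Hilbert polynomial lie in finitely many orbits of $\Aut(Y_{K^s},\Delta_{K^s})$ on $\Pic(Y_{K^s})\otimes\Q$.
\end{theorem}

Here $Y$ need not be smooth, or even geometrically reduced. From this we obtain what is needed on the generic fibre, see Section \ref{sec surfaces}.

\begin{theorem}\label{thm surfaces}
Let $(Y,\Delta)$ be a projective klt Calabi--Yau pair of dimension at most $2$ over a possibly imperfect field $K$ of characteristic $p>0$.

(1) Conjecture \ref{conj} holds for $(Y,\Delta)$.

(2) If $K$ is finitely generated, there are effective divisors $D_1,\dots,D_s$ with the following property. For every ample $\Q$-divisor $D$ there are $g\in\Aut(Y,\Delta)$ and $a_j\in\Q_{\geq0}$ such that $g_*D\sim_\Q\sum a_jD_j$.
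\end{theorem}

In Section \ref{sec main} we return to the total space. Assumption \ref{assumption} below consists of resolution of singularities and a part of the minimal model program (MMP).

\begin{theorem}\label{thm all dimensions}
Let $k$ be a perfect field of characteristic $p>0$ over which Assumption \ref{assumption} holds in dimension $d$. Then Conjecture \ref{conj} holds for every $\Q$-factorial projective klt Calabi--Yau pair $(X,\Delta)$ of dimension $d$ over $k$ with $\kappa(X,-K_X)\geq d-2$.
\end{theorem}

We verify the assumption for threefolds when $p>5$. This gives our main result, which is unconditional.

\begin{theorem}\label{thm main}
Let $(X,\Delta)$ be a $\Q$-factorial projective klt Calabi--Yau pair of dimension $3$ over a perfect field of characteristic $p>5$. If $\kappa(X,-K_X)\geq 1$, then Conjecture \ref{conj} holds for $(X,\Delta)$.
\end{theorem}

The same method carries Kawamata's finiteness of minimal models to characteristic $p$.

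\begin{theorem}\label{thm models}
Let $k$ be a perfect field of characteristic $p>5$. Let $(X,\Delta)$ be a $\Q$-factorial projective klt threefold pair over $k$, and let $X\to S$ be a contraction with $\dim S>0$ and $K_X+\Delta\equiv_S0$. Then $X$ has finitely many marked SQMs over $S$ up to $\PsAut(X/S,\Delta)$.

In particular, a smooth projective threefold of positive Kodaira dimension over $k$ has finitely many minimal models up to isomorphism.
\end{theorem}

\begin{remark}
The restrictions $d=3$ and $p>5$ come only from the present state of resolution and the MMP. Theorems \ref{thm finiteness} and \ref{thm surfaces} include $p=2,3,5$. We do not settle the case of threefolds with $\kappa(X,-K_X)=0$, and we prove nothing new in characteristic zero.
\end{remark}

\begin{remark}
Theorem \ref{thm finiteness} is proved by counting. Write $K$ as a finite extension of $\F_p(t_1,\dots,t_r)$. For each polarisation and each $i$, we find coordinates in which the Chow form of $Y$ has bounded degree in $t_i$. This step combines the minimal twist argument of Viehweg and Popa--Schnell \cite{PS14} with the Frobenius trace, used as in \cite{Kee08,Pat14,Eji23}. The coordinates depend on $i$, so we then pass to invariants of the Chow form. Ordinary invariants only detect isomorphism over $\bar K$. We show that invariants of a long enough Taylor expansion detect isomorphism over $K^s$.

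The passage from the generic fibre to $X$ follows \cite{Xu24}. In particular, the use of $\Pic$ over a finitely generated field and the enlargement of the boundary are taken from there. The lifting of automorphisms is different: it uses the weight function of a pluricanonical form, as in \cite{MN15}.
\end{remark}

\section{Preliminaries}

\subsection{Notations and conventions}

All fields have characteristic $p>0$. A \emph{variety} over a field $K$ is an integral separated $K$-scheme of finite type. A \emph{projective variety} is also assumed to satisfy $H^0(\OO)=K$. A \emph{contraction} is a projective morphism $f$ of normal varieties with $f_*\OO=\OO$. The absolute Frobenius is denoted by $\Fr$.

For singularities of pairs we follow \cite{Kol13}. We identify prime divisors over $X$ with their valuations $w$, and write $a(w;X,\Delta)$ for the log discrepancy. A pair is \emph{Calabi--Yau} if $K_X+\Delta\equiv0$. The cones $\mathcal A^e(X)$ and $\mathcal M^e(X)$ in the real vector space $N^1(X)$ consist of the effective classes in the nef cone and in the closed movable cone. Fundamental domains refer to the image of a group in $\GL(N^1(X))$.

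A klt Calabi--Yau $\R$-boundary can be approximated by such a $\Q$-boundary with the same support, also in the relative setting. This changes the groups only up to finite index. By Theorem \ref{looijenga} below, we may therefore take $\Delta$ to be a $\Q$-divisor.

We use two general facts. First, the class group of a normal scheme of finite type over $\Z$ is finitely generated \cite{Kah06}. Hence so is the class group of a normal variety over a finitely generated field.

The second is bend and break \cite[II.5.8]{Kol96}. Let $V$ be a normal projective variety over an algebraically closed field, $M$ a nef divisor, and $C$ a complete curve in the smooth locus with $K_V\cdot C<0$. Then through each point of $C$ there is a rational curve $R$ with
\begin{equation}\label{MM}
M\cdot R\leq 2\dim V\,\frac{M\cdot C}{-K_V\cdot C}.
\end{equation}

\subsection{Some standard conjectures in MMP}

Let $X\to Z$ be a contraction from a $\Q$-factorial projective variety over a perfect field $k$. We call a klt $\R$-boundary $B$ on $X$ \emph{admissible over $Z$} in either of two cases:
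\begin{itemize}
\item $\dim Z>0$;
\item $\kappa(X,-K_X)\geq1$, and $\Supp B$ contains the support of a $\Q$-divisor $\Theta$ such that $(X,\Theta)$ is a klt Calabi--Yau pair.
\end{itemize}
Admissibility is preserved by the steps of a $(K_X+B)$-MMP over $Z$.

\begin{assumption}\label{assumption}
The following hold in dimension $d$ over $k$, for all $X\to Z$ as above.

(a) Every projective pair has a log resolution.

(b) If $B$ is admissible and $K_X+B$ is pseudo-effective over $Z$, then some $(K_X+B)$-MMP over $Z$ ends with a model on which this divisor is semiample over $Z$.

(c) In a rational polytope of klt boundaries, those $B$ for which $K_X+B$ is nef over $Z$ form a rational polytope.
\end{assumption}

\begin{proposition}\label{prop assumption}
Assumption \ref{assumption} holds when $d=3$ and $p>5$.
\end{proposition}

\begin{proof}
Part (a) is proved in \cite{CP,CJS20}. Part (c) is \cite[Proposition 3.8]{Bir16}, applied to a small $\Q$-factorialisation of $X_{\bar k}$. A terminating MMP for $\R$-boundaries exists by \cite[Theorem 1.1]{HNT20}. When $\dim Z>0$, a relatively nef klt adjoint divisor on a threefold is relatively semiample \cite{BBS24}.

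It remains to show that $D=K_X+B$ is semiample if $Z$ is a point, $B$ is admissible and $D$ is nef. By (c), $B$ is a convex combination of $\Q$-boundaries with the same properties, so we may take $B$ rational. We may also take $k$ uncountable and algebraically closed. We use two theorems of Z.~Xu \cite{ZXu24} on projective lc threefold $\Q$-pairs in characteristic $p>3$:
\begin{itemize}
\item a pseudo-effective adjoint divisor is $\Q$-linearly effective;
\item a nef adjoint divisor is semiample if its Iitaka dimension is positive or its nef dimension is at most $2$.
\end{itemize}
The first gives $K_X+\Theta\sim_\Q0$, so $\kappa(\Theta)\geq1$.

For small rational $\varepsilon>0$, the divisor $B-\varepsilon\Theta$ is a klt boundary. If $D-\varepsilon\Theta$ is pseudo-effective for one such $\varepsilon$, then $\kappa(D)\geq\kappa(\Theta)\geq1$, and we are done.

Otherwise take a resolution $\mu:W\to X$. Then $\mu^*D+\varepsilon K_W$ is not pseudo-effective, so it is negative on a covering family of curves \cite[Theorem 2.22]{FL17}. By \eqref{MM}, a general point of $W$ lies on a curve $R$ with $\mu^*D\cdot R<6\varepsilon$. For small $\varepsilon$ this forces $\mu^*D\cdot R=0$. Thus $D$ has nef dimension at most $2$.
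\end{proof}

\subsection{The geography of log models}

A birational contraction $X\dashrightarrow X'$ over $Z$ is a \emph{wlc model} of $B$ if it is $(K_X+B)$-non-positive and $K_{X'}+B'$ is nef over $Z$. The next lemma adapts \cite[Lemma 7.1]{BCHM10}, see also \cite{LZ22}. We give the proof to check that admissible boundaries suffice.

\begin{lemma}\label{geography}
Under Assumption \ref{assumption}, let $\mathcal P$ be a rational polytope of boundaries on $X$ which are admissible over $Z$. Then there are finitely many birational contractions $X\dashrightarrow X_j$ over $Z$, with $X_j$ projective and $\Q$-factorial, such that the sets
\[
\mathcal P_j=\{B\in\mathcal P\mid X_j\text{ is a wlc model of }B\text{ over }Z\}
\]
are rational polytopes and cover the locus where $K_X+B$ is pseudo-effective over $Z$. For $B\in \mathcal P_j$, the transform of $K_X+B$ on $X_j$ is semiample over $Z$.
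\end{lemma}

\begin{proof}
Non-positivity is given by finitely many rational linear inequalities, so each $\mathcal P_j$ is a rational polytope by (c). Semiampleness follows from (b), since wlc models are crepant to each other.

We show by induction on $\dim\mathcal P$ that finitely many models suffice. By compactness we may work near a point $B_0$ of the pseudo-effective locus. The MMP given by (b) for $B_0$ is negative for all nearby $B$. After shrinking $\mathcal P$ and replacing $X$, we may thus assume $K_X+B_0\sim_\R g^*A$, where $g:X\to Z_0$ is a contraction over $Z$ and $A$ is ample over $Z$.

Apply the induction hypothesis over $Z_0$ to the proper faces of $\mathcal P$, obtaining models $X_j$. A point $B\neq B_0$ can be written as $(1-s)B_0+sB'$, with $B'$ in a face not containing $B_0$. Here $s\to0$ as $B\to B_0$. If $K_X+B$ is pseudo-effective over $Z$, then $K_X+B'$ is pseudo-effective over $Z_0$. So some $X_j$ is a wlc model of $B'$ over $Z_0$.

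The points $B'$ that occur form finitely many polytopes. Their vertices give divisors that are semiample over $Z_0$, and these become nef over $Z$ after adding a large multiple of the pullback of $A$. Hence the transform of $(1-s)g^*A+s(K_X+B')$ on $X_j$ is nef over $Z$ once $s$ is below a uniform bound. So $X_j$ is a wlc model of $B$ over $Z$.
\end{proof}

\subsection{Polyhedral type cones}

Let $L$ be a lattice, and $C\subset L\otimes\R$ an open convex cone whose closure contains no line. Let $C_+$ be the cone generated by $\bar C\cap L$. For us, $L$ is the lattice of Cartier or of Weil divisor classes.

\begin{theorem}[{\cite[4.1, 4.14, 4.15]{Loo14}, \cite[Proposition 3.2]{Li23}}]\label{looijenga}
Let $\Gamma\subset\GL(L)$ preserve $C$. Suppose that $\Pi\subset C_+$ is a rational polyhedral cone and that $\Gamma\Pi$ contains all rational points of $C$. Then $\Gamma\Pi=C_+$, the group $\Gamma$ is finitely generated, and it has a rational polyhedral fundamental domain on $C_+$.
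\end{theorem}

We then say that the action is of \emph{polyhedral type}. This property does not change when $\Gamma$ is replaced by a commensurable group preserving $C$. It implies that $C_+$ has finitely many faces up to $\Gamma$. Indeed, each face of $C_+$ is the smallest one containing some translate of a face of $\Pi$.

\subsection{The weight function}

Let $X\to S$ be a contraction over a field that is perfect or finitely generated. Differential forms are taken over this field in the first case, and over $\F_p$ in the second. Let $Y$ be the generic fibre, and $\Delta$ a $\Q$-divisor on $Y$ with $I(K_Y+\Delta)\sim0$. Choose a rational $I$-canonical form $\sigma$ on $X$ with $(\dv\sigma)|_Y=-I\Delta$. For a prime divisor $w$ over $X$, put
\[
a_\sigma(w)=1+\tfrac1I\operatorname{ord}_w\sigma.
\]
For a prime divisor $Q\subset S$ with uniformiser $\pi_Q$, put $\lambda_Q=\inf a_\sigma(w)/w(\pi_Q)$, where $w$ runs over the divisors with centre $Q$ on $S$.

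\begin{lemma}\label{weight}
If $\lambda_Q>-\infty$ for all $Q$, then $\Aut(Y,\Delta)$ preserves the function $a_\sigma$.
\end{lemma}

\begin{proof}
Let $g\in\Aut(Y,\Delta)$. Then $\chi=g^*\sigma/\sigma$ is a unit on $Y$, hence a rational function on $S$. We have $a_\sigma(gw)=a_\sigma(w)+w(\chi)/I$. Since $g$ permutes the divisors with centre $Q$, it follows that $\lambda_Q=\lambda_Q+\operatorname{ord}_Q(\chi)/I$. So $\chi$ is a unit on the normal variety $S$, and $w(\chi)=0$ for all $w$.
\end{proof}

\section{Proof of Theorem \ref{thm finiteness}}\label{sec finiteness}

\subsection{Bounding heights}

Let $k_1$ be a finitely generated field and $K_0=k_1(t)$. Let $V\subset\PP^N_{K_0}$ be an integral closed subscheme with closure $\bar V\subset\PP^N\times\PP^1_{k_1}$, and let $\xi$ be the hyperplane class of $\PP^N$. The \emph{height} of $V$ is
\[
h(V)=\xi^{\dim V+1}\cdot\bar V.
\]
It equals the degree in $t$ of the Chow form of $V$, written with coprime coefficients in $k_1[t]$.

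\begin{proposition}\label{height}
Let $Y$ be a regular integral projective $K_0$-scheme of dimension $n\geq1$. Let $\Delta\geq0$ satisfy $\mult_y\Delta<1$ for all $y$, with $I\Delta$ integral and $I(K_Y+\Delta)\sim0$. Fix a polynomial $P$. Then there are an integer $l>0$, depending only on $P$ and $I$, and a constant $C$ with the following property.

For every very ample $A$ on $Y$ with Hilbert polynomial $P$, we have $h^0(Y,lA)=P(l)$, and some basis of $H^0(Y,lA)$ embeds $Y$ and all components of $\Delta$ with height at most $C$.
\end{proposition}

\begin{proof}
Step 1 extends $A$ to a fixed model. Step 2 constructs a trace map, which Step 3 uses to produce sections with bounded poles. Step 4 deduces the height bound.

\medskip\noindent\textbf{Step 1.} We normalise an extension of $A$.

Fix a normal projective model $\pi:\YY\to\PP^1_{k_1}$ of $Y$, and put $F=\pi^*\infty$. Adding a vertical divisor to the closure of $\Delta$, we obtain $\tilde\Delta\geq0$ and an integer $c\geq0$ such that $I\tilde\Delta$ is integral and
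\[
I(K_\YY+\tilde\Delta)\sim IcF.
\]
Choose $0<\delta\leq1/2$ with $\mult_y\Delta\leq1-2\delta$ for all $y$. Put $v=A^n$, $\alpha=\delta/v$ and $m=n+2$. None of these data depend on $A$.

Extend $A$ to a Weil divisor $\tilde A$ on $\YY$. After adding an integer multiple of $F$, we may assume that $\tilde A$ is $\Q$-linearly effective and $\tilde A-F$ is not. Choose $\tilde G\in|u\tilde A|$ with $u>0$, and let $G=\tilde G|_Y$. Then
\begin{equation}\label{mult}
\mult_yG\leq uv\quad\text{for all }y\in Y.
\end{equation}
Indeed, over $\bar K_0$ each point lies on a curve of $A$-degree at most $v$ that is not contained in $G$.

For a Weil divisor $\tilde N$ on $\YY$, let $\langle\tilde N\rangle$ denote the $K_0$-span of $H^0(\YY,\tilde N)$ in $H^0(Y,\tilde N|_Y)$. Define
\[
s=\inf\{a/b\mid a\in\Z,\ b\in\Z_{>0},\ \langle b\tilde A+aF\rangle\text{ is base point free on }Y\}.
\]
Our normalisation gives $s\geq-1$. Let $s'$ be an element of the set above. For a fixed Weil divisor $\tilde R$, the module $\bigoplus_b H^0(Y,bA+\tilde R|_Y)$ is finite over the algebra generated by the corresponding free system. Hence
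\begin{equation}\label{span}
\langle b\tilde A+\tilde R+aF\rangle=H^0(Y,bA+\tilde R|_Y)\quad\text{for }a\geq bs'+O(1),
\end{equation}
where the error term is independent of $b\geq0$.

\medskip\noindent\textbf{Step 2.} We construct a trace map with very ample image.

Let $q=p^e$ be large. Write $q-1=jI+\epsilon$ with $0\leq\epsilon<I$, and put $b=\lfloor\alpha q/u\rfloor$. Then
\[
(1-q)K_\YY+qm\tilde A\sim (jI\tilde\Delta+b\tilde G)+\tilde N,\qquad
\tilde N=(qm-bu)\tilde A-\epsilon K_\YY-jIcF.
\]
Multiplication by the equation of $jI\tilde\Delta+b\tilde G$, followed by the trace of Frobenius, gives a map of reflexive sheaves
\[
\Phi:\Fr^e_*\OO_\YY(\tilde N)\to\OO_\YY(m\tilde A).
\]

The map $\Phi$ is surjective on $Y$. Indeed, by \eqref{mult} the divisor $jI\Delta+bG$ has multiplicity at most $q(1-\delta)$ at each $y\in Y$. So its local equation is not in $\mathfrak m_y^{[q]}$, and is therefore part of a basis of the free module $\Fr^e_*\OO_{Y,y}$. Since the trace generates $\operatorname{Hom}(\Fr^e_*\OO_{Y,y},\OO_{Y,y})$ over $\Fr^e_*\OO_{Y,y}$, surjectivity follows.

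Let $\mathcal F=\Fr^e_*\OO_Y(\tilde N|_Y)$. For $1\leq i\leq n$ we have
\[
H^i(Y,\mathcal F(-(i+1)A))=H^i(Y,(q(n+1-i)-bu)A-\epsilon K_Y).
\]
The coefficient of $A$ is at least $q/2$, so these groups vanish for large $q$. By Castelnuovo--Mumford regularity, $\mathcal F(-A)$ is globally generated. Thus the image $V$ of $H^0(Y,\mathcal F)$ in $H^0(Y,mA)$ contains the product of $H^0(Y,A)$ with a base point free system. In particular, $V$ is very ample.

\medskip\noindent\textbf{Step 3.} We bound $s$.

By \eqref{span}, there is a generically surjective map from a sum of copies of $\OO_{\PP^1}(-a)$ to $\pi_*\OO_\YY(\tilde N)$, where $a=(qm-bu)s'+jIc+O(1)$. The functor $\Fr^e_*$ commutes with $\pi_*$ and preserves generic surjectivity. For $a'=\lceil a/q\rceil+1$, the sheaf $\Fr^e_*\OO_{\PP^1}(-a)\otimes\OO_{\PP^1}(a')$ is $0$-regular, hence globally generated. It follows that
\[
V\subset\langle m\tilde A+a'F\rangle.
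\]
Take $s'$ close to $s$, and then $q$ large. Since $V$ is base point free, we obtain
\[
ms\leq a'\leq(m-\alpha)s+c+3.
\]
Put $c_1=\lceil(c+3)/\alpha\rceil$. Then $s\leq c_1$ and $a'\leq mc_1$. So $\tilde A_1=m(\tilde A+c_1F)$ has the property that $\langle\tilde A_1\rangle$ is very ample.

Now apply the same argument to the trace $\Fr^e_*\OO_\YY(K_\YY+q\tilde A_1)\to\OO_\YY(K_\YY+\tilde A_1)$. On $Y$ it is surjective, and its source is globally generated for large $q$. This time \eqref{span}, with $s'=c_1$, lets us take $a=O(1)$. Hence $H^0(\YY,K_\YY+\tilde A_1+3F)\neq0$.

Put $\tilde M=\tilde A_1+(c+3)F$. Taking an $I$-th power, we find a nonzero section $z$ of $I\tilde M$ that vanishes on $\Supp\Delta$.

\medskip\noindent\textbf{Step 4.} We conclude.

The system $\langle\tilde M\rangle$ embeds $Y$ with Hilbert polynomial $P(mx)$. By Gotzmann's theorem \cite{Got78}, the regularity of the ideal sheaf is bounded in terms of this polynomial. Let $l_0$ be a multiple of $I$ exceeding that bound, and put $l=l_0m$. Then $h^0(Y,lA)=P(l)$ and $\langle l_0\tilde M\rangle=H^0(Y,lA)$. Choose a basis consisting of sections of $l_0\tilde M$ and containing $z^{l_0/I}$. Let $\bar Y$ be the closure of the image of $Y$.

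Put $\beta=l_0(m(c_1+1)+c+3)$, so that $l_0\tilde M-\beta F=l(\tilde A-F)$. A nonzero section of $x(\xi-\beta F)$ on $\bar Y$ would pull back to a nonzero section of $xl(\tilde A-F)$ on $\YY$. By Step 1 there is none for $x>0$. Restricting $x\beta$ times to the fibre $\bar Y_\infty$ therefore gives
\[
h^0(\bar Y,x\xi)\leq x\beta\,h^0(\bar Y_\infty,x\xi).
\]
As $\xi$ is nef, letting $x\to\infty$ yields $h(Y)\leq(n+1)\beta l^nv$. Each component of $\Delta$ lies in a coordinate hyperplane section of $Y$, so its height is at most $h(Y)$.
\end{proof}

\subsection{Orbits over the separable closure}

Now let $K_0=\F_p(t_1,\dots,t_r)$. Let $\mathbf P$ be a product of projective spaces over $\F_p$ with an action of $G=\GL_N$. The \emph{degree in $t_i$} of a point of $\mathbf P(K_0)$ is the largest degree in $t_i$ of its coordinates, these being coprime polynomials in each factor.

\begin{lemma}\label{orbits}
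Let $\mathcal S\subset\mathbf P(K_0)$ and $C>0$. Suppose that for all $z\in\mathcal S$ and all $i$, the orbit $G(K_0)z$ contains a point of degree at most $C$ in $t_i$. Then $\mathcal S$ lies in finitely many $G(K_0^s)$-orbits.
\end{lemma}

\begin{proof}
Let $\theta:K_0\to K_0[[\tau]]$ be the Taylor expansion $t_i\mapsto t_i+\tau_i$, where $\tau=(\tau_1,\dots,\tau_r)$. Write $z\sim_bz'$ if $\theta(z)$ and $\theta(z')$, taken modulo $(\tau)^b$, are in the same orbit of $G(\bar K_0[\tau]/(\tau)^b)$. The lemma follows from two claims.

\medskip\noindent\textbf{Claim 1.} For each $b$, the set $\mathcal S$ meets finitely many classes of $\sim_b$.

Let $J\mathbf P$ and $JG$ be the jet schemes over $\F_p$ whose $R$-points are the $R[\tau]/(\tau)^b$-points of $\mathbf P$ and $G$. By Rosenlicht's theorem \cite{Ros63} and Noetherian induction, $J\mathbf P_{\bar\F_p}$ is a finite disjoint union of invariant locally closed subsets, on each of which finitely many invariant regular functions separate the geometric $JG$-orbits. All of this is defined over a finite field $\F$.

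For $z\in\mathcal S$, the subset containing $\theta(z)$ and the values of its invariants depend only on $G(K_0)z$. These values lie in $\F(t_1,\dots,t_r)$. They are given by finitely many fixed rational expressions in the Taylor coefficients of the affine coordinates of $z$. Computing them with a representative of degree at most $C$ in $t_i$, we see that their numerators and denominators have bounded degree in $t_i$. This holds for every $i$, so only finitely many values occur.

\medskip\noindent\textbf{Claim 2.} There is a $b$ such that any $z,z'\in\mathbf P(K_0)$ with $z\sim_bz'$ lie in one $G(K_0^s)$-orbit.

Suppose that $(z_b,z_b')$ is a counterexample for each $b$. Let $L$ and $\Omega$ be the ultrapowers of $K_0$ and $\bar K_0$ for a nonprincipal ultrafilter. The two sequences define $z,z'\in\mathbf P(L)$. Working one Taylor coefficient at a time, we extend $\theta$ to a homomorphism $L\to\Omega[[\tau]]$, and we obtain $g\in G(\Omega[[\tau]])$ with $g\,\theta(z)=\theta(z')$.

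The elements $t_1,\dots,t_r$ form a $p$-basis of $L$, since this is a first-order property. Their images $t_i+\tau_i$ are $p$-independent in the fraction field of $\Omega[[\tau]]$, as the derivations $\partial/\partial\tau_i$ show. By Mac Lane's criterion, this field is separable over $\theta(L)$.

So the transporter from $z$ to $z'$, an $L$-scheme of finite type, has a point over a separable extension of $L$. The closure of the image of that point is geometrically reduced, so it has a point over $L^s$. But $L^s$ embeds in the ultrapower of $K_0^s$. By \L o\'s's theorem, $z_b$ and $z_b'$ lie in one $G(K_0^s)$-orbit for some $b$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm finiteness}]
We may assume $n=\dim Y\geq1$. Write $K$ as a finite separable extension of $K_0=\F_p(t_1,\dots,t_r)$, and regard $Y$ as a $K_0$-scheme. Our line bundles $A$ remain very ample and have a common Hilbert polynomial $P$. This determines $\Delta\cdot A^{n-1}=-K_Y\cdot A^{n-1}$, so we may assume that each component of $\Delta$ has fixed $A$-degree.

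Take $l$ as in Proposition \ref{height}; if $r=0$, take for $l$ Gotzmann's bound. After choosing a basis of $H^0(Y,lA)$, the Chow forms of $Y$ and of the components of $\Delta$ define a point $z_A\in\mathbf P(K_0)$, for a fixed $\mathbf P$. A change of basis acts through $\GL_{P(l)}(K_0)$. Proposition \ref{height}, applied with $t=t_i$ for each $i$, verifies the hypothesis of Lemma \ref{orbits}.

A reduced subscheme is determined by its Chow form. Hence the bundles $lA$ lie in finitely many orbits under the automorphism group of $(Y,\Delta)\otimes_{K_0}K_0^s$. A subgroup of finite index preserves each connected component, and one of these components is $Y_{K^s}$.
\end{proof}

\section{The cone conjecture for surfaces over imperfect fields}\label{sec surfaces}

In this section, a \emph{terminal pair} over $K$ is a pair $(Y,\Delta)$ where $Y$ is a regular projective variety of dimension $n\in\{1,2\}$, $\Delta\geq0$, $\mult_y\Delta<1$ for all $y$, and $K_Y+\Delta\sim_\Q0$. This notion is stable under separable algebraic extensions $K'/K$. We abbreviate $\Aut(Y_{K'},\Delta_{K'})$ to $\Gamma(K')$.

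Let $\nu:Y'\to Y_{\bar K}$ be the normalisation of $(Y_{\bar K})_{\rm red}$. It is a finite universal homeomorphism. By \cite[Theorem 4.2]{Tan18}, $\nu^*K_Y\sim K_{Y'}+E$ with $E\geq0$. In particular, $-K_{Y'}$ is $\Q$-linearly effective.

\subsection{Polarisations of bounded degree}

\begin{lemma}\label{bounded}
Let $(Y,\Delta)$ be a terminal pair over a finitely generated field $K$. For each $v$, the ample line bundles $H$ on $Y$ with $H^n\leq v$ lie in finitely many $\Gamma(K^s)$-orbits on $\Pic(Y_{K^s})\otimes\Q$.
\end{lemma}

\begin{proof}
Suppose first that $n=2$, and put $H'=\nu^*H$. Applying \eqref{MM} to a general curve in a multiple of $H'$ gives
\[
0\leq\nu^*\Delta\cdot H'\leq-K_{Y'}\cdot H'\leq4H'^2.
\]
By Riemann--Roch, $H$ and $H'$ have finitely many possible Hilbert polynomials. Normal polarised surfaces with a given Hilbert polynomial are bounded in any characteristic \cite[Theorem 2.1.2]{Kol85}. So a fixed multiple of $H'$ is very ample. For $n=1$ these conclusions are clear.

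A fixed power of the Frobenius of $Y_{\bar K}$ factors through $\nu$. Hence a fixed multiple $m_1H$ is base point free, and it defines a finite morphism $\phi:Y\to\PP^N$.

The divisor $uH-K_Y\equiv uH+\Delta$ is ample for a fixed $u$. Indeed, for $n=2$ it suffices that $u-1$ be positive and at least $-\Delta\cdot\Delta_i$ for each component $\Delta_i$. Put $m_2=u+nm_1$ and $L=m_2H-K_Y$. By Serre vanishing, $\phi_*\Fr^e_*\OO_Y(K_Y+p^eL)$ is $0$-regular for large $e$. It surjects onto $\phi_*\OO_Y(m_2H)$, which is therefore globally generated. Thus
\[
Y\hookrightarrow\PP(\phi_*\OO_Y(m_2H))\hookrightarrow\PP^N\times\PP^{N'},
\]
and $(m_1+m_2)H$ is very ample. (This is Keeler's argument \cite{Kee08}.) Now apply Theorem \ref{thm finiteness}.
\end{proof}

\subsection{Automorphisms fixing a polarisation}

To descend from $K^s$ to $K$ we must control stabilisers. As group schemes they can have positive dimension, but their groups of rational points are small.

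\begin{lemma}\label{finite stabiliser}
Let $(Y,\Delta)$ be a terminal pair over a finitely generated field $K$. The subgroup $N\subset\Gamma(K)$ fixing the isomorphism class of a very ample line bundle $A$ is finite.
\end{lemma}

\begin{proof}
Put $V=H^0(Y,A)$. The group $N\subset\operatorname{PGL}(V)$ acts faithfully on $\operatorname{End}(V)$ by conjugation. Write $K$ as a finite extension of $K_0=\F_p(t_1,\dots,t_r)$, and fix a $K_0$-basis of $\operatorname{End}(V)$. It suffices to find, for each $i$, a subgroup $N_i$ of finite index whose matrices have entries of bounded degree in $t_i$. For then $\bigcap N_i$ is finite.

Let $k_1=\F_p(t_j\mid j\neq i)$, and let $S$ be the regular projective curve over $k_1$ with function field $K$. Choose a normal projective model $\pi:\YY\to S$ of $Y$ to which $A$ extends. Let $a_\sigma$ be the weight function.

For almost all closed points $Q\in S$, the fibre $\pi^*Q$ is a prime divisor. Indeed, almost all fibres are irreducible. Moreover, the group of vertical divisors modulo pullbacks injects into $\operatorname{Cl}(\YY)/\pi^*\Pic(S)$. It is therefore finitely generated, so only finitely many fibres are multiple.

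Also, for almost all $Q$, near the fibre $\YY$ is regular and $-\frac1I\dv\sigma$ is effective, horizontal and of multiplicity less than $1$. Such a pair is terminal. So for almost all $Q$ we have $\lambda_Q\geq0$, and $\pi^*Q$ is the only divisor with centre $Q$ and $a_\sigma\leq1$.

For each remaining $Q$, take a log resolution of $\dv\sigma+\pi^*Q$, which exists as $\dim\YY\leq3$ \cite{CP,CJS20}. Then $\lambda_Q$ is attained by a component of the fibre. Since $(Y,\Delta)$ is klt, every divisor attaining $\lambda_Q$ is monomial in the components of the fibre. Only finitely many of these have a given value of $w(\pi_Q)$.

By Lemma \ref{weight}, $N$ preserves $a_\sigma$. Hence a subgroup $N_i$ of finite index fixes, for every $Q$, a divisor $w_Q$ with centre $Q$. It then preserves
\[
\mathcal R_Q=\{\psi\in\operatorname{End}(V)\mid w_Q(\psi(x)/x)\geq0\text{ for all }x\in V\setminus0\}.
\]
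The valuation $w_Q$ extends to the regular variety $Y_{\hat K}$, where $\hat K$ is the completion at $Q$. So it gives a norm on $V\otimes\hat K$, and $\mathcal R_Q$ is an $\OO_{S,Q}$-lattice. For almost all $Q$, this lattice is the stalk of $\mathcal End(\pi_*A)$.

The lattices thus form a vector bundle $\mathcal R$ on $S$, and $N_i\subset H^0(S,\mathcal End\,\mathcal R)$. This space has finite dimension over $k_1$, which gives the bound on the degree in $t_i$.
\end{proof}

Let $U(K')\subset\Pic(Y_{K'})\otimes\Q$ be the subspace of numerically trivial classes. Let $T(K')$ be the normal subgroup of $\Gamma(K')$ acting trivially on both $N^1(Y_{K^s})$ and $U(K^s)$. For $g\in T(K')$, the class
\[
\tau_g(D)=g_*D-D
\]
is numerically trivial, is additive in $g$, and depends only on the numerical class of $D$.

\begin{lemma}\label{translations}
Let $(Y,\Delta)$ be a terminal pair over a finitely generated field $K$, and let $H$ be an ample $\Q$-divisor.

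(1) $T(K)$ has finite index in the stabiliser in $\Gamma(K)$ of the numerical class of $H$. The same holds over $K^s$.

(2) $T(K)$ has a characteristic subgroup of finite index which is free abelian of finite rank.

(3) The classes $\tau_g(H)$, for $g\in T(K)$, span $U(K)$.
\end{lemma}

\begin{proof}
(1) The automorphisms of $Y'$ fixing an ample numerical class form an algebraic group. Its identity component acts trivially on $N^1(Y')$. By rigidity it also acts trivially on the reduced identity component of the Picard scheme, which is an abelian variety. It remains to note that $\Pic(Y_{K^s})\otimes\Q$ injects into $\Pic(Y')\otimes\Q$.

(2) Since $\Pic(Y)$ is finitely generated, $g\mapsto\tau_g$ maps $T(K)$ onto a free abelian group of finite rank. The kernel fixes a multiple of $H$ in $\Pic(Y)$, so it is finite by Lemma \ref{finite stabiliser}. Thus $T(K)$ is finitely generated with finite commutator subgroup, and its centre has finite index. A suitable power of the centre is the required subgroup.

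(3) We may take $H$ integral. Let $M$ be a numerically trivial line bundle. By Lemma \ref{bounded}, infinitely many of the classes $H+aM$, $a\in\Z$, lie in one $\Gamma(K^s)$-orbit. By (1), two of them lie in one $T(K^s)$-orbit. So $\tau_g(H)=bM$ for some $b\neq0$ and some $g\in T(K')$, with $K'/K$ finite Galois.

Replacing $g$ by a power, we may assume that it lies in the abelian subgroup of $T(K')$ given by (2). The product $g'$ of the Galois conjugates of $g$ then lies in $T(K)$, and $\tau_{g'}(H)=[K':K]\,bM$.
\end{proof}

\subsection{The nef cone}

The next lemma is the usual reduction argument, compare \cite{Ste85,MY15}.

\begin{lemma}\label{sterk}
Let $(Y,\Delta)$ be a terminal pair of dimension $2$ over any field $K$. Suppose that $\Gamma(K)$ has finitely many orbits on the integral ample numerical classes of each self-intersection. Then its action on the ample cone is of polyhedral type.
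\end{lemma}

\begin{proof}
Let $L$ be the lattice of divisor classes, and $\delta$ the absolute value of its discriminant. Let $R\not\subset\Supp\Delta$ be an integral curve with $R^2<0$, and put $e=h^0(\OO_R)$. Since $K_Y\cdot R\leq0$, adjunction gives $R^2\geq-2e$. Every line bundle has degree divisible by $e$ on $R$. So $R/e$ lies in the dual lattice, and $\delta R^2/e^2$ is a negative integer. Hence $e\leq2\delta$. There is thus a constant $b$ with $R^2\geq-b$ for all integral curves $R$.

Let $O^+(L)$ be the group of isometries preserving the positive cone $C$. By reduction theory \cite[Chapter II]{AMRT}, there is a rational polyhedral cone $\Pi\subset C_+$ whose translates cover $C$. Only finitely many hyperplanes $x^\perp$, with $x\in L$ and $-b\leq x^2<0$, meet the interior of $\Pi$ \cite[Section 3]{MY15}. They cut $\Pi$ into rational polyhedral cones $\Pi_j$. Choose $h_j\in L$ in the interior of $\Pi_j$.

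A translate $\gamma\Pi_j$ that meets the ample cone is contained in the nef cone, and then $\gamma h_j$ is ample. These classes form finitely many $\Gamma(K)$-orbits, and $h_j$ has finite stabiliser in $O^+(L)$. So the translates in question form finitely many $\Gamma(K)$-orbits.
\end{proof}

\begin{proposition}\label{terminal}
Let $(Y,\Delta)$ be a terminal pair over a finitely generated field $K$. Then the action of $\Gamma(K)$ on the ample cone is of polyhedral type.
\end{proposition}

\begin{proof}
We may assume $n=2$. Take a finite Galois extension $K'/K$ over which all integral numerical classes of $Y_{K^s}$ are represented. By Lemma \ref{bounded} over $K'$ and Lemma \ref{sterk} over $K^s$, the action of $\Gamma(K^s)$ is of polyhedral type. Its image in $\GL(N^1(Y_{K^s}))$ is thus finitely generated. After enlarging $K'$, this is also the image of $\Gamma(K')$. Hence $\Gamma(K')$ has finitely many orbits on the integral ample classes of each self-intersection.

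Let $G=\operatorname{Gal}(K'/K)$. Let $h$ be an ample class on $Y$, with stabiliser $\Sigma\subset\Gamma(K')$. Sending $gh$ to the cocycle $\gamma\mapsto g^{-1}\gamma(g)$ gives an injection
\[
\Gamma(K)\backslash(\Gamma(K')h)^G\hookrightarrow H^1(G,\Sigma).
\]
By Lemma \ref{translations}, $\Sigma$ has a $G$-stable normal subgroup $\Lambda\simeq\Z^a$ of finite index. The set $H^1(G,\Sigma/\Lambda)$ is finite, and so is $H^1$ of every twist of $\Lambda$. Thus $H^1(G,\Sigma)$ is finite. Now Lemma \ref{sterk} applies over $K$.
\end{proof}

\begin{lemma}\label{effective}
On a terminal pair, every rational nef class is effective.
\end{lemma}

\begin{proof}
Let $n=2$, and let $h\neq0$ be a nef Cartier class. It suffices to treat its pullback to the minimal resolution $W$ of $Y'$, since an effective divisor there is defined over a finite extension of $K$ and can be pushed forward. The class $-K_W$ is effective. If $h^2>0$ or $K_W\cdot h<0$, we conclude by Riemann--Roch.

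Suppose $h^2=K_W\cdot h=0$. Contract $(-1)$-curves orthogonal to $h$ as long as possible. By the Hodge index theorem, $h$ is not orthogonal to the fibre of a ruling. So $K_W+3h$ is nef by the cone theorem, and $K_W^2\geq0$. The Hodge index theorem now gives $-K_W\equiv\lambda h$ with $\lambda\geq0$. If $\lambda>0$ we are done.

If $K_W\equiv0$ and $\chi(\OO_W)>0$, we use Riemann--Roch again. Otherwise $W$ is abelian, hyperelliptic or quasi-hyperelliptic \cite{BM77}. In the first case $h$ comes from an elliptic quotient. In the other two cases the Picard number is two, and the nef cone is spanned by the fibres of two fibrations.
\end{proof}

\subsection{Proof of Theorem \ref{thm surfaces}}

\begin{proof}
Denote the given klt pair by $(\bar Y,\bar\Delta)$, and assume that its dimension is positive. We have $K_{\bar Y}+\bar\Delta\sim_\Q0$ by abundance \cite{Tan20}. Take the minimal resolution, and then blow up points where the crepant boundary has multiplicity at least $1$. As the pair is klt, this process stops. We obtain a crepant morphism $\mu:(Y,\Delta)\to(\bar Y,\bar\Delta)$ from a terminal pair.

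(1) The morphism $\mu$, the components of $\Delta$ and a basis of $N^1(Y)$ are defined over a finitely generated subfield of $K$. Proposition \ref{terminal} over that subfield gives a rational polyhedral cone $\Pi$ whose $\Gamma(K)$-translates cover the cone spanned by the rational nef classes of $Y$.

The nef cone of $\bar Y$ is a face of that of $Y$. So the ample cone of $\bar Y$ is covered by cones $g\Psi$, where $\Psi$ is a face of $\Pi$ and the relative interior of $g\Psi$ consists of classes ample on $\bar Y$. If $g$ and $g'$ both occur for $\Psi$, then $g'g^{-1}$ carries one such class to another, so it descends to $\bar Y$. Therefore $\Aut(\bar Y,\bar\Delta)$ acts on the ample cone of $\bar Y$ with polyhedral type.

Rational nef classes are effective by Lemma \ref{effective}. Conversely, the nef effective divisors with support in a given curve form a rational polyhedral cone. So $\mathcal A^e(\bar Y)$ is the cone spanned by the rational nef classes. This proves part (a) of the conjecture, and part (b) follows from it in dimension at most $2$.

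(2) By (1), there are effective nef divisors $E_1,\dots,E_a$ on $\bar Y$ such that, after applying an automorphism, $D\equiv E=\sum c_iE_i$ with $c_i\in\Q_{\geq0}$. The group $T(K)$ fixes the $\mu$-exceptional curves, so it acts on $\bar Y$. Let $g_1,\dots,g_b$ generate it. By Lemma \ref{translations}(3),
\[
D\sim_\Q E+\sum_jx_j\tau_{g_j}(E),\qquad x_j\in\Q.
\]
We now argue as in \cite{Kaw97,Xu24}. Applying $\prod g_j^{-\lfloor x_j\rfloor}$, we may assume $0\leq x_j<1$. The right hand side is then a rational convex combination of the divisors $(g_J)_*E$, where $g_J=\prod_{j\in J}g_j$ and $J\subset\{1,\dots,b\}$. So the divisors $(g_J)_*E_i$ have the required property.
\end{proof}

\section{Proofs of Theorems \ref{thm all dimensions}, \ref{thm main} and \ref{thm models}}\label{sec main}

\subsection{Lifting automorphisms of the generic fibre}

In this subsection $k$ is perfect, and log resolutions exist in dimension $\dim X$. Let
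\[
\phi:(X,\Delta)\dashrightarrow(X',\Delta')
\]
be a crepant birational contraction of $\Q$-factorial projective klt pairs over $k$. Let $f:X'\to S$ be a contraction with $K_{X'}+\Delta'\sim_{\Q,S}0$, and let $(Y,\Delta_Y)$ be its generic fibre.

\begin{lemma}\label{lifting}
Some subgroup $G\subset\Aut(Y,\Delta_Y)$ of finite index acts on $X$ and $X'$ by pseudo-automorphisms and fixes each component of $\Delta$.
\end{lemma}

\begin{proof}
We have $a_\sigma(w)=a(w;X',\Delta')+w(f^*\Lambda)$ for a $\Q$-Cartier $\Q$-divisor $\Lambda$ on $S$. So Lemma \ref{weight} applies, and $\Aut(Y,\Delta_Y)$ preserves log discrepancies. In particular, it acts on the set $\mathcal V$ of divisors with log discrepancy at most $1$.

Let $\mathcal E\subset\mathcal V$ consist of the components of $\Delta'$ and the divisors exceptional over $X'$. It is finite, as the pair is klt. Its horizontal members form an invariant set. Let $Z\subsetneq S$ be the union of the centres of its vertical members. The divisors in $\mathcal V$ with centre inside $Z$ also form a finite invariant set.

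Hence a subgroup $G$ of finite index fixes $\mathcal E$ pointwise. The prime divisors on $X$, and those on $X'$, are obtained from $\mathcal V$ by removing a subset of $\mathcal E$. So $G$ permutes them. Finally, the components of $\Delta$ belong to $\mathcal E$.
\end{proof}

\begin{lemma}\label{covering}
Suppose $\dim Y\leq2$. Then there are finitely many effective divisors $D_j$ on $X$ and vertical prime divisors $F_i$ on $X'$ with the following property. If $D$ is a $\Q$-divisor on $X$ with $(\phi_*D)|_Y$ ample, then for some $g\in G$,
\[
g_*D\equiv\sum a_jD_j+R,\qquad a_j\geq0,
\]
where $R$ is supported on the $\phi$-exceptional divisors and the strict transforms of the $F_i$.
\end{lemma}

\begin{proof}
Choose the $F_i$ so that their classes span the subspace of $N^1(X')$ generated by vertical divisors. Choose a finitely generated subfield of $k$ over which $f$, $\Delta'$, a log resolution and a basis of $N^1(X')$ are defined. The generic fibre then descends to a klt Calabi--Yau pair $(Y_0,\Delta_0)$ over a finitely generated field.

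The class of $\phi_*D$ has a representative defined over this subfield. Apply Theorem \ref{thm surfaces}(2) to its restriction to $Y_0$. By translating the divisors of that theorem by finitely many coset representatives, we can arrange that the automorphism $g$ lies in $G$. Let $D_j$ be the strict transforms on $X$ of the closures of these divisors.

Then $\phi_*(g_*D-\sum a_jD_j)$ is numerically equivalent to a divisor that is $\Q$-linearly trivial on $Y$, hence to a vertical divisor. Since the kernel of $\phi_*$ on $N^1(X)$ is spanned by the exceptional divisors, the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm all dimensions}}

\begin{proof}
By Theorem \ref{thm surfaces} we may assume $d\geq3$, so $\kappa(X,-K_X)\geq1$. Assumption \ref{assumption}(b), applied to $\Delta$, gives $K_X+\Delta\sim_\Q0$. Let $\mathcal M^\circ$ be the interior of the movable cone of $X$.

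\medskip\noindent\textbf{Step 1.} We construct the anticanonical fibration and enlarge the boundary.

Apply (b) to $(1+\varepsilon)\Delta$ for a small rational $\varepsilon>0$. We obtain $\phi:X\dashrightarrow X'$ and a contraction $f:X'\to S$ with $\Delta'\sim_\Q f^*A$, where $A$ is ample. The map $\phi$ is crepant for $(X,\Delta)$ and contracts only components of $\Delta$. The generic fibre of $f$ has dimension at most $2$. Take $G$, $D_j$ and $F_i$ as in Lemmas \ref{lifting} and \ref{covering}.

Choose an effective $A'\sim_\Q A$ whose support contains every $f(F_i)$. As $\phi$ is $\Delta$-negative, $f^*A'$ is the pushforward of an effective divisor $\Delta_1\sim_\Q\Delta$. For small rational $\varepsilon'>0$, put $\Theta=(1-\varepsilon')\Delta+\varepsilon'\Delta_1$. Then $(X,\Theta)$ is a klt Calabi--Yau pair, and the divisor $R$ of Lemma \ref{covering} is supported on $\Theta$.

\medskip\noindent\textbf{Step 2.} We cover the rational points of $\mathcal M^\circ$.

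Let $\Theta_i$ be the components of $\Theta$. For small rational $\eta>0$,
\[
\mathcal P=\Theta+\sum_j[0,\eta]D_j+\sum_i[-\eta,\eta]\Theta_i
\]
is a rational polytope of admissible boundaries. Let $X_j$ and $\mathcal P_j$ be given by Lemma \ref{geography}, and let $\Pi_j\subset N^1(X)$ be the cone generated by $K_X+\mathcal P_j$.

Let $D$ be a rational point of $\mathcal M^\circ$. Then $\phi_*D$ is the sum of an ample and a movable class. Movable classes are nef in dimension at most $2$, so $\phi_*D$ is ample on the generic fibre. By Lemma \ref{covering}, a small positive multiple of some $g_*D$ is the class of $K_X+B$ with $B\in\mathcal P$. Hence $g_*D\in\Pi_j$ for some $j$.

This $X_j$ is an SQM of $X$. Otherwise a contracted divisor $E$ would lie in the stable base locus of $g_*D+xE$ for all rational $x>0$. But this class belongs to $\mathcal M^\circ$ for small $x$.

From now on we keep only those $j$ for which $X_j$ is an SQM. Each $\Pi_j$ is generated by rational classes that are semiample on $X_j$, and the cones $g\Pi_j$ cover the rational points of $\mathcal M^\circ$.

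\medskip\noindent\textbf{Step 3.} We prove part (b) of the conjecture.

Apply Theorem \ref{looijenga} to $\sum\Pi_j$. It gives a rational polyhedral fundamental domain for $\PsAut(X,\Delta)$ on $\mathcal M^\circ_+$, and shows that $\mathcal M^\circ_+\subset\mathcal M^e(X)$.

Conversely, let $D\geq0$ be an $\R$-divisor with class in $\mathcal M^e(X)$. For small $x>0$, the MMP for the admissible boundary $\Delta+xD$ contracts no divisor. By Assumption \ref{assumption}(c) on the resulting model, $D$ is a nonnegative combination of rational classes nef on that model. So $\mathcal M^e(X)=\mathcal M^\circ_+$.

Let $X''$ be a marked SQM, and $D$ a rational ample class on it. For some $g\in G$ and some $j$, the class $g_*D$ is semiample on $X_j$. It defines a small birational morphism $X_j\to X''$, which is an isomorphism because $X''$ is $\Q$-factorial. So the $X_j$ represent all orbits of marked SQMs.

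\medskip\noindent\textbf{Step 4.} We prove part (a).

Take $X''=X$ in the last argument. Every rational ample class on $X$ lies in a cone $g^{-1}\Pi_j$, where $g\in\PsAut(X,\Delta)$ is such that the composition of $g$ with $X\dashrightarrow X_j$ is an isomorphism. For fixed $j$, any two such $g$ differ by an element of $\Aut(X,\Delta)$. Hence these cones lie in $\mathcal A^e(X)$ and form finitely many $\Aut(X,\Delta)$-orbits.

By Assumption \ref{assumption}(c), $\mathcal A^e(X)$ is spanned by rational classes. Now Theorem \ref{looijenga} gives the result.
\end{proof}

\subsection{Proofs of Theorems \ref{thm main} and \ref{thm models}}

\begin{proof}[Proof of Theorem \ref{thm main}]
Combine Theorem \ref{thm all dimensions} with Proposition \ref{prop assumption}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm models}]
Denote the contraction by $f$. By Proposition \ref{prop assumption}, $K_X+\Delta\sim_{\Q,S}0$. Apply Lemmas \ref{lifting} and \ref{covering} with $X'=X$. Choose an effective Cartier divisor $A$ on $S$ containing every $f(F_i)$. Put $\Theta=\Delta+\varepsilon f^*A$, where $\varepsilon>0$ is small and rational. Define $\mathcal P$ as in Step 2 above, and apply Lemma \ref{geography} over $S$.

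Let $X''$ be a marked SQM over $S$, and $D$ the transform on $X$ of an ample divisor on $X''$. A small birational map between normal projective varieties of dimension at most $2$ is an isomorphism. So $D$ is ample on the generic fibre of $f$. Hence a positive multiple of some $g_*D$ is numerically equivalent over $S$ to $K_X+B$ with $B\in\mathcal P$. As in Step 3, $g$ identifies $X''$ with one of the finitely many $X_j$.

Finally, a smooth projective threefold of positive Kodaira dimension has a $\Q$-factorial terminal minimal model $X$ \cite{HNT20}, and $K_X$ is semiample \cite{ZXu24}. By the negativity lemma, every other minimal model is an SQM of $X$ over the canonical model $S$. So the first statement applies.
\end{proof}

\end{document}
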